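# A short proof that hereditary permutation properties are strongly testable

Claude

*Autonomous unpublished manuscript*

**Abstract**

Klimošová and Král' proved that if a large permutation is far from a hereditary property in Kendall's tau distance, then a random subpermutation of a suitable constant order is unlikely to have the property. We give a short elementary proof of this theorem for all hereditary properties. It needs no structural description of the property, no regularity lemma and no limit objects: we refine a grid on the unit square and follow the area of the cells that the sample misses. The same argument reproves the conjecture of Hoppen, Kohayakawa, Moreira and Sampaio relating the rectangular and Kendall's tau distances from a hereditary property.

## 1 Introduction

A property tester looks at a bounded random part of a large object and has to distinguish objects that have a given property from objects that are far from having it [8]. Hereditary properties are a natural setting for this task, because a sample without the property certifies that the input does not have it either. Alon and Shapira [3] showed that all hereditary graph properties can be tested in this way, and Lovász and Szegedy [12] gave a proof through graph limits. There are analogous theorems for ordered graphs and matrices [1] and for words [6, 9]. This paper concerns permutations.

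We first fix the terminology. A *permutation of order* $N$ is a bijection of $[N]=\{1,\dots,N\}$ onto itself. Indices $x_1<\dots<x_M$ *induce* the *subpermutation* of $\pi$ whose $M$ values are in the same relative order as $\pi(x_1),\dots,\pi(x_M)$. A *random subpermutation of order* $M$ is induced by a uniformly random $M$-element subset of $[N]$. A set $\mathcal P$ of permutations is a *hereditary property* if it contains all subpermutations of its members.

Let $\pi$ and $\sigma$ have order $N$. A pair $i<j$ is *discordant* if exactly one of $\pi(i)<\pi(j)$ and $\sigma(i)<\sigma(j)$ holds. *Kendall's tau distance* $\mathrm{dist}_K(\pi,\sigma)$ is the number of discordant pairs divided by $\binom N2$, and is zero if $N=1$. The *rectangular distance* is

$$\mathrm{dist}_\square(\pi,\sigma)=\max_{S,T}\frac{\bigl|\,|\pi(S)\cap T|-|\sigma(S)\cap T|\,\bigr|}{N},$$

where $S$ and $T$ range over the intervals of $[N]$. For either distance, the distance of $\pi$ from $\mathcal P$ is the least distance between $\pi$ and a member of $\mathcal P$ of order $N$. It is infinite if there is no such member.

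Hoppen, Kohayakawa, Moreira and Sampaio [10] settled testing with respect to the rectangular distance.

**Theorem 1** ([10]). *Given a hereditary property $\mathcal P$ and $\varepsilon>0$, there is an integer $M$ such that, whenever $\pi$ has order at least $M$ and $\mathrm{dist}_\square(\pi,\mathcal P)>\varepsilon$, the probability that a random subpermutation of $\pi$ of order $M$ lies in $\mathcal P$ is at most $\varepsilon$.*

The same statement for Kendall's tau distance is called *strong testability*. Hoppen et al. noted that it would follow from the next conjecture.

**Conjecture 1** ([10]). *Given a hereditary property $\mathcal P$ and $\varepsilon>0$, there is $\delta>0$ such that $\mathrm{dist}_\square(\pi,\mathcal P)<\delta$ implies $\mathrm{dist}_K(\pi,\mathcal P)<\varepsilon$.*

Klimošová and Král' [11, Theorems 6 and 7] proved both statements. They describe $\mathcal P$ by a weighted tree of patterns, prove that the tree is finite by a well-ordering argument, and decompose the input along one of its branches. Fox and Wei [4, 5] reported a proof that gives a polynomial sample size for one forbidden subpermutation and extends to hereditary properties; in [5] they defer it to a separate manuscript, which we have not seen. The simplest earlier argument known to us is that of Garbe, Hladký, Kun and Pekárková [7], who state their result for one forbidden subpermutation. It combines compactness of the space of permutons, disintegration of measures, Lusin's theorem and a structure theorem for pattern-avoiding permutons.

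We prove strong testability (Theorem 4) and Conjecture 1 (Theorem 5) from two counting lemmas, without using any earlier result. The idea is as follows. The input is too large to be compared with the sample point by point. We therefore replace it with a permutation of bounded order that is also far from $\mathcal P$ and also nearly avoids the grid cells missed by the sample. If the sample is in $\mathcal P$, it cannot contain an approximate copy of this replacement. So on a finer grid it misses new cells, whose total area is at least a fixed constant. This cannot happen many times.

Several ingredients come from earlier work. Grids with few rows and many columns, samples that meet all dense cells, and the way we count discordant pairs are from [11]. Building a nearby permutation from one point in each column is a finite version of a step in [7]. Choosing each scale to handle all configurations at the previous scale follows Alon and Shapira [3], who build on the iterated refinement of [2]. What we believe to be new is the use of replacement permutations together with the area increment, which takes the place of the structure theory in [7, 11]. Our proof gives no explicit bound on the sample size, so it does not recover the bound of Fox and Wei.

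## 2 Grids

This section places permutations in the unit square and shows that a point set whose permutation is in $\mathcal P$ cannot closely follow a permutation far from $\mathcal P$. Throughout Sections 2 and 3, we fix a hereditary property $\mathcal P$, a real $\varepsilon>0$ and an integer $k>5/\varepsilon$. A permutation $\pi$ is *far* if $\mathrm{dist}_K(\pi,\mathcal P)\ge\varepsilon$.

Divide the square $(0,1]^2$ into the $k$ *strips* $(0,1]\times\left(\frac{a-1}k,\frac ak\right]$, $a\in[k]$. For a positive integer $n$, the *$n$-columns* are the sets $\left(\frac{i-1}n,\frac in\right]\times(0,1]$, $i\in[n]$. An *$n$-cell* is the intersection of an $n$-column with a strip, and has area $1/(kn)$. If $n$ divides $n'$, then each $n$-column is a union of $n'$-columns and each $n$-cell is a union of $n'$-cells. One set *meets* another if they intersect, and *misses* it otherwise.

The *points* of a permutation $\pi$ of order $n$ are $(i/n,\pi(i)/n)$, $i\in[n]$. The *cells of* $\pi$ are the $n$-cells containing these points, one in each $n$-column.

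A finite subset of the square in which no two points share a coordinate defines a permutation: list the points from left to right and record the ranks of their heights. We call it a *$\mathcal P$-set* if this permutation is in $\mathcal P$. Since $\mathcal P$ is hereditary, every non-empty subset of a $\mathcal P$-set is a $\mathcal P$-set.

**Lemma 2.** *Let $\rho$ be a far permutation of order $n$. If a $\mathcal P$-set $X$ meets every $n$-column, then $X$ misses more than $2n/k$ cells of $\rho$.*

*Proof.* Suppose that $X$ misses at most $2n/k$ cells of $\rho$. For each $i\in[n]$, choose a point $p_i\in X$ in the $i$-th $n$-column, taking it from the cell of $\rho$ whenever possible. These points define a permutation $\sigma\in\mathcal P$ of order $n$.

If $p_i$ and $p_j$ both lie in cells of $\rho$ and these cells are in different strips, then the pair $i,j$ is not discordant for $\rho$ and $\sigma$. We count the other pairs. At most $\frac{2n}k(n-1)=\frac4k\binom n2$ pairs involve a point outside the cells of $\rho$. A strip contains at most $\lceil n/k\rceil\le 1+(n-1)/k$ points of $\rho$, so at most $\frac n2\cdot\frac{n-1}k=\frac1k\binom n2$ pairs of cells of $\rho$ share a strip. Hence $\mathrm{dist}_K(\rho,\sigma)\le 5/k<\varepsilon$, although $\rho$ is far. □

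## 3 Testing

In Lemma 2, the grid depends on the far permutation. We now show that a single grid serves for all large far permutations. Both theorems follow directly from this.

**Lemma 3.** *There are an integer $K$ and a real $0<\delta<1$ with the following property. If $\pi$ is a far permutation of order $N\ge1/\delta$, then every $\mathcal P$-set misses some $K$-cell that contains at least $\delta N$ points of $\pi$.*

*Proof.* Call a subset $W$ of the square *avoidable* if there is a far permutation, of some order $n$, fewer than $n/k$ of whose cells meet $W$. For each avoidable $W$, fix one such permutation $\rho_W$.

Let $K_0=1$. Given $K_j$, let $K_{j+1}$ be the least common multiple of $K_j$ and the orders of the permutations $\rho_W$, where $W$ ranges over the avoidable unions of $K_j$-cells, the empty union included. There are only finitely many such unions, so $K_{j+1}$ is well defined. Put

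$$K=K_{k^2}\qquad\text{and}\qquad\delta=\frac1{2k^2K}.$$

Let $\pi$ be a far permutation of order $N\ge1/\delta$, and suppose that a $\mathcal P$-set $X$ meets every $K$-cell containing at least $\delta N$ points of $\pi$. Each $K$-column contains at least $\lfloor N/K\rfloor\ge N/(2K)\ge k\delta N$ points of $\pi$, so one of its $k$ cells contains at least $\delta N$ of them. Thus $X$ meets every $K$-column.

Let $W_j$ be the union of the $K_j$-cells missed by $X$. As $K_j$ divides $K_{j+1}$, we have

$$W_0\subseteq W_1\subseteq\dots\subseteq W_{k^2}.$$

We claim that $\pi$ shows all these sets to be avoidable. Let $C$ be a $K$-cell missed by $X$; it contains fewer than $\delta N$ points of $\pi$. Each point of $\pi$ lies on the right side of its own cell. So a cell of $\pi$ that meets $C$ has its point in $C$ unless the right side of $C$ cuts through it, and this happens for at most one cell of $\pi$. Hence $C$ meets fewer than $\delta N+1\le2\delta N$ cells of $\pi$. It follows that $W_{k^2}$ meets fewer than $kK\cdot2\delta N=N/k$ cells of $\pi$, which proves the claim.

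Now let $0\le j<k^2$, and let $n$ be the order of $\rho=\rho_{W_j}$. Then $n$ divides $K_{j+1}$, which divides $K$. In particular, $X$ meets every $n$-column. By Lemma 2, it misses more than $2n/k$ cells of $\rho$. Each missed cell is a union of $K_{j+1}$-cells, and so lies in $W_{j+1}$. On the other hand, fewer than $n/k$ cells of $\rho$ meet $W_j$. Therefore more than $n/k$ cells of $\rho$ lie in $W_{j+1}\setminus W_j$, and

$$\operatorname{area}(W_{j+1}\setminus W_j)>\frac nk\cdot\frac1{kn}=\frac1{k^2}.$$

Summing over the $k^2$ values of $j$ gives $\operatorname{area}(W_{k^2})>1$, which is impossible. □

Strong testability now follows from a union bound.

**Theorem 4** (Klimošová and Král' [11]). *For every hereditary property $\mathcal P$ and every $\varepsilon>0$, there is an integer $M$ such that, whenever $\pi$ has order at least $M$ and $\mathrm{dist}_K(\pi,\mathcal P)\ge\varepsilon$, the probability that a random subpermutation of $\pi$ of order $M$ lies in $\mathcal P$ is at most $\varepsilon$.*

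*Proof.* Take $K$ and $\delta$ from Lemma 3, and choose $M\ge1/\delta$ with $kK(1-\delta)^M\le\varepsilon$. Let $\pi$ be a far permutation of order $N\ge M$, and let $X$ be a uniformly random set of $M$ of its points. A given $K$-cell with at least $\delta N$ points of $\pi$ is missed by $X$ with probability at most $(1-\delta)^M$. By Lemma 3, $X$ can be a $\mathcal P$-set only if it misses one of these cells, and there are at most $kK$ of them. So $X$ is a $\mathcal P$-set with probability at most $kK(1-\delta)^M\le\varepsilon$. □

Applying Lemma 3 to the points of a member of $\mathcal P$, instead of to a sample, gives Conjecture 1.

**Theorem 5** (Klimošová and Král' [11]). *For every hereditary property $\mathcal P$ and every $\varepsilon>0$, there is $\delta>0$ such that each permutation $\pi$ with $\mathrm{dist}_\square(\pi,\mathcal P)<\delta$ has $\mathrm{dist}_K(\pi,\mathcal P)<\varepsilon$.*

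*Proof.* Take $K$ and $\delta$ from Lemma 3. Let $\pi$ be a far permutation of order $N$, and let $\sigma\in\mathcal P$ have the same order. It suffices to show that $\mathrm{dist}_\square(\pi,\sigma)\ge\delta$.

If $N<1/\delta$, choose $i$ with $\pi(i)\ne\sigma(i)$. The intervals $S=\{i\}$ and $T=\{\pi(i)\}$ give $\mathrm{dist}_\square(\pi,\sigma)\ge1/N>\delta$.

If $N\ge1/\delta$, apply Lemma 3 to the $\mathcal P$-set formed by the points of $\sigma$. It yields a $K$-cell $I\times J$ containing at least $\delta N$ points of $\pi$ and no point of $\sigma$. The intervals $S=\{i\in[N]:i/N\in I\}$ and $T=\{i\in[N]:i/N\in J\}$ give $\mathrm{dist}_\square(\pi,\sigma)\ge\delta$. □
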